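\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[margin=1.3in]{geometry}
\numberwithin{equation}{section}

\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\TN}{T^{*}N}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\dist}{\operatorname{dist}}
\def\co{\colon\thinspace}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Nearby Lagrangians have contractible homotopy fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that a closed exact Lagrangian in the cotangent bundle of a closed manifold projects to the base by a homotopy equivalence. No hypothesis on the Maslov class is needed. We first show that fibrewise rescaling changes the filtered Floer homology of certain pairs of Lagrangians by a bounded amount. Applied to spaces of broken geodesics, this estimate shows that the homology of the homotopy fibre of the projection is carried by a finite complex. Poincar\'e duality then forces this fibre to be contractible. The only input from Floer theory is the complex of two closed exact Lagrangians, with its action filtration.
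\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The nearby Lagrangian conjecture of Arnol'd predicts that Hamiltonian images of the zero section are the only closed exact Lagrangians in a cotangent bundle. A counterexample has recently been announced \cite{openai}, but what the conjecture predicts about homotopy types is true. Our aim is to give a short proof of this fact:

\begin{thm}[Abouzaid, Kragh] \label{thm:main}
Let $N$ be a closed connected manifold, and $Q \subset \TN$ a non-empty closed exact Lagrangian. Then the projection $p \co Q \to N$ is a homotopy equivalence. In particular, $Q$ is connected and $\pi_1(Q) \to \pi_1(\TN)$ is an isomorphism.
\end{thm}

Under the assumption that the Maslov class vanishes, this is Theorem 1.1 and Corollary 1.2 of Abouzaid's paper \cite{abouzaid}, which built on work of Fukaya, Seidel, and Smith \cite{FSS,FSS2} and of Nadler \cite{nadler}. The assumption was removed by Kragh and Abouzaid in \cite{kragh-spectra}.

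Fix a regular value $x_0$ of $p$, and consider the homotopy fibre
\begin{equation}
F = \{ (\gamma, q) \mid q \in Q, \ \gamma \textrm{ is a path in $N$ from $x_0$ to $p(q)$} \}.
\end{equation}
We must show that $F$ is weakly contractible. The main technical result is a much weaker statement, which says only that $F$ is homologically finite. We use a coefficient ring $R$ satisfying the following condition:
\begin{equation} \label{eq:coefficients}
\textrm{either $R = \bF_2$, or $R = \bZ$ and both $N$ and $Q$ are oriented and spin.}
\end{equation}

\begin{thm} \label{thm:finite}
There are subspaces $A \subset B \subset F$, each homotopy equivalent to a finite CW complex, with the following property. For every local system $E$ of $R$-modules on $Q$, the map $H_*(A;E) \to H_*(F;E)$ is surjective, and has the same kernel as $H_*(A;E) \to H_*(B;E)$.
\end{thm}

The same argument yields a statement which we use to show that $F$ is connected:

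\begin{prop} \label{prop:odd}
At most one component of $Q$ projects to $N$ with odd degree.
\end{prop}

In Section \ref{sec:fibre}, we deduce Theorem \ref{thm:main} from these two results by classical topology. They are proved in Sections \ref{sec:rescale} and \ref{sec:geodesics}, and the idea is as follows. Take an auxiliary closed manifold $Z$ and a function $f$ on $Z \times N$, set $L = Z \times Q$, and consider the Lagrangians $sL$ and $sL + df$ in $T^*(Z \times N)$. For large $s$, their filtered Floer homology is approximately the homology of the sublevel sets of $f$ on $L$. For small $s$, every generator has action near a critical value of $f$ on $Z \times N$. An elementary estimate shows that, as $s$ runs over the whole of $(0,\infty)$, the filtration moves by an amount which is bounded independently of $Z$. We take $f$ to be essentially the length of a broken geodesic starting at $x_0$. Its sublevel sets in $L$ then approximate $F$, while on $Z \times N$ it has an arbitrarily long interval of regular values just above its minimum. Hence long paths contribute nothing to the homology of $F$.

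\begin{rem}
The proof in \cite{abouzaid} rests on a generation theorem for an enlarged wrapped Fukaya category, and that of Guillermou \cite{guillermou} on a sheaf quantisation of $Q$. The closest earlier work is Kragh's \cite{kragh-serre}, from which we take the deformation $(sL, sL+df)$ with $s$ small. There, one constructs local Floer groups at the critical points of a Morse function on $N$, assembles them into a local system, proves a duality theorem for it, and identifies the first differential of a spectral sequence. For vanishing Maslov class, this gives isomorphisms on homology and on fundamental groups. Husin and Kragh \cite{HK} prove the homology equivalence and the vanishing of the Maslov class using Floer theory with differential graded local systems and a coproduct.

The proof below needs no gradings, products, higher dimensional moduli spaces, non-compact Lagrangians, or local Floer groups. No Floer differential is ever identified, except in Floer's own comparison with Morse theory. On the other hand, we do not recover the vanishing of the Maslov class, nor the simplicity of the homotopy equivalence \cite{AK}.
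\end{rem}

\begin{rem}
Several other ingredients are borrowed. Local systems of infinite rank were brought to this problem by Damian \cite{damian} and Abouzaid \cite{abouzaid}. The dimension count in Proposition \ref{prop:acyclic} is a form of the corner argument of \cite{FSS,kragh-serre}, and is modelled on the theorem that Poincar\'e duality passes to a finite fibre \cite{gottlieb}. The use of the Wu formula to obtain signs is Seidel's, see \cite[Appendix C]{abouzaid}. Lemma \ref{lem:close} is a variant for pairs of the principle that Hofer's distance sees only the restriction of a Hamiltonian to the set being moved \cite{usher}. What appears to be new is the uniform bound of Proposition \ref{prop:uniform}, and its use to prove Theorem \ref{thm:finite}.
\end{rem}

\subsection*{Notation and conventions}
Lagrangians are closed and embedded, but need not be connected. We write $\theta$ for the canonical $1$-form on a cotangent bundle, and every exact Lagrangian comes with a primitive of $\theta$. Local systems have arbitrary rank, and a local system keeps its name when pulled back. Floer complexes are ungraded, and $H_*$ denotes the sum of the homology groups in all degrees. We fix a Riemannian metric on $N$, and write $n = \dim N$.

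\section{Filtering the Floer complex} \label{sec:floer}

A \emph{persistence module} is a family of $R$-modules $V^a$, for $a \in \bR$, with compatible structure maps $V^a \to V^b$ for $a \leq b$. Two such modules are \emph{$c$-interleaved} if there are maps $V^a \to W^{a+c}$ and $W^a \to V^{a+c}$ which commute with the structure maps, and whose compositions in both orders are structure maps. The constants add when interleavings are composed.

Let $P$ be a closed manifold. An \emph{isotopy} of exact Lagrangians in $T^*P$ is a smooth family of Lagrangian embeddings $\iota_t \co L \to T^*P$, together with primitives $h_t$ of $\iota_t^* \theta$. Its \emph{velocity} is
\begin{equation}
H_t = \partial_t h_t - \theta(\partial_t \iota_t).
\end{equation}
As a function on $L_t = \iota_t(L)$, it does not depend on the parametrisation. Cartan's formula gives $dH_t = \iota_t^* \left( d\theta(\partial_t \iota_t, \cdot) \right)$. We define Hamiltonian vector fields by $d\theta(X_K, \cdot) = dK$, and let the flow of $K_t$ transport primitives in such a way that the velocity is the restriction of $K_t$. Every isotopy, including its primitives, is then induced by any compactly supported extension of its velocity.

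We also need notation for small deformations of $(L,h)$. In a Weinstein neighbourhood, $\theta$ is the sum of the canonical form of $T^*L$ and $d\tilde{h}$, for a function $\tilde h$ extending $h$. If $g$ is a small function on $L$, we write $L_g$ for the graph of $dg$, with the primitive $\tilde{h} + g$. The velocity of a family $L_{g_t}$ is $\partial_t g_t$.

\subsection{Standard properties}
Let $(L,h)$ and $(L',h')$ be transverse exact Lagrangians in $T^*P$, and $E$ a local system of $R$-modules on $L$. If $R = \bZ$, we assume that $P$, $L$, and $L'$ are oriented and spin. Local systems and spin structures are carried along isotopies. The \emph{action} of $y \in L \cap L'$ is $h'(y) - h(y)$. We use the following three facts, and nothing else about holomorphic curves.

\begin{enumerate}
\item[(F1)] \emph{Definition.} The module $\bigoplus_{y \in L \cap L'} E_y$ carries Floer's differential, which strictly lowers the action. The subcomplexes supported on points of action less than $a$ have homology groups $HF^a(L,L';E)$. These form a persistence module which, up to isomorphism, is independent of auxiliary choices. It is unchanged if the same compactly supported Hamiltonian flow is applied to both Lagrangians. Multiplying both Lagrangians fibrewise by $s>0$, along with their primitives, multiplies the parameter $a$ by $s$.

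\item[(F2)] \emph{Continuity.} Let $L''$ be the image of $L'$ under the flow of a compactly supported Hamiltonian $K_t$ with $\int \max |K_t| \, dt < c$. If $L''$ is transverse to $L$, then $HF(L,L';E)$ and $HF(L,L'';E)$ are $c$-interleaved.

\item[(F3)] \emph{Comparison with Morse theory.} If $g$ is a Morse function on $L$ and $\epsilon > 0$ is small enough, there is an isomorphism of persistence modules
\begin{equation*}
HF^{\epsilon a}(L, L_{\epsilon g};E) \cong H_*(\{ g < a \};E).
\end{equation*}
\end{enumerate}

The complex in (F1) is due to Floer \cite{floer}; signs are constructed in \cite[Chapter 8]{FOOO}, and in the graded case in \cite[Sections 11 and 12]{seidel}. Property (F2) is the usual energy estimate for continuation maps and the homotopies between them, see \cite{BC,KS}. Property (F3) is Floer's bijection between strips and gradient lines \cite{floer-witten}. Local coefficients only weight each curve by parallel transport along its boundary on $L$, so they affect none of the estimates; see \cite{damian} and \cite[Section 2]{kragh-serre}, where signs in (F3) are also discussed. None of these facts is special to cotangent bundles: they hold in any Liouville manifold.

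\subsection{Moving both Lagrangians}
When both members of a pair move, it suffices to control their velocities where they meet.

\begin{defin}
Two pairs of exact Lagrangians, not necessarily transverse, are \emph{$c$-close} if they are joined by a piecewise smooth isotopy $(L_t, L'_t)$ whose velocities satisfy
\begin{equation} \label{eq:close}
|H'_t - H_t| \leq v(t) \textrm{ on } L_t \cap L'_t,
\end{equation}
for a piecewise continuous function $v \geq 0$ with $\int v \, dt < c$.
\end{defin}

The constants add under concatenation, and are multiplied by $s$ under fibrewise scaling by $s$.

\begin{lem} \label{lem:close}
If two transverse pairs are $c$-close, their Floer homologies are $c$-interleaved.
\end{lem}
\begin{proof}
After reparametrising time and enlarging $v$ slightly, we may assume that the isotopy is smooth and defined for $t \in [0,1]$, that $v$ is continuous and positive, and that the inequality \eqref{eq:close} is strict. Let $\Lambda$ and $\Lambda'$ be the traces of the two isotopies in $[0,1] \times T^*P$, and let $G$ and $G'$ be compactly supported extensions of the velocities.

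The compact set $\Lambda' \cap \{ |G' - G| \geq v \}$ is disjoint from $\Lambda$. Choose a smooth function $\beta$ with values in $[0,1]$ which equals $1$ on this set and $0$ on $\Lambda$, and replace $G$ by $G + \beta (G' - G)$. We now have $|G' - G| < v$ on $\Lambda'$. Next, choose $\beta'$ with values in $[0,1]$ which equals $1$ on $\Lambda'$ and is supported in $\{ |G'-G| < v \}$, and replace $G'$ by $G + \beta'(G' - G)$. The two functions still extend the velocities, and $|G' - G| < v$ everywhere.

Let $\phi_t$ and $\phi'_t$ be their flows. The pair $(L_1, L'_1)$ is the image under $\phi_1$ of $(L_0, \phi_1^{-1} \phi'_1 (L'_0))$, and $\phi_t^{-1} \phi'_t$ is generated by $(G'_t - G_t) \circ \phi_t$. The result follows from (F1) and (F2).
\end{proof}

\section{The homotopy fibre} \label{sec:fibre}

In this section we assume Theorem \ref{thm:finite} and Proposition \ref{prop:odd}, and prove Theorem \ref{thm:main}. The first step uses the fact that $Q$ and $N$ have the same dimension.

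\begin{prop} \label{prop:acyclic}
The space $F$ has finitely many components. If $R$ satisfies Condition \eqref{eq:coefficients}, then $H_j(F;E) = 0$ for all $j > 0$ and all local systems $E$ of $R$-modules on $Q$.
\end{prop}
\begin{proof}
The first assertion holds because $H_0(A;\bF_2)$ surjects onto $H_0(F;\bF_2)$. For the second, Theorem \ref{thm:finite} identifies $H_j(F;E)$, naturally in $E$, with the image of $H_j(A;E) \to H_j(B;E)$. The homology of a finite complex commutes with arbitrary products of local systems, and products of modules are exact. Hence $H_j(F; \cdot)$ commutes with products. Moreover, there is a largest integer $\ell \geq 0$ such that $H_\ell(F;E) \neq 0$ for some $E$. Fix such an $E$.

Write $F_x$ for the homotopy fibre of $p$ over $x \in N$, and $\cH_j(E)$ for the local system on $N$ formed by the groups $H_j(F_x;E)$. Let $\cG$ be the local system on $N$ corresponding to the regular representation $R[\pi_1(N)]$, and set
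\begin{equation}
E' = \Hom(p^* \cG, E).
\end{equation}
On $F_x$, parallel transport identifies $p^* \cG$ with the constant system $\cG_x$, which is a free $R$-module. Evaluation therefore defines a map of local systems
\begin{equation}
\cH_\ell(E') \to \Hom(\cG, \cH_\ell(E)),
\end{equation}
which is an isomorphism because $H_\ell(F;\cdot)$ commutes with products.

The second page of the Serre spectral sequence for $H_*(Q;E')$ consists of the groups $H_i(N; \cH_j(E'))$. These vanish if $i > n$ or $j > \ell$, so the corner term survives. Since $N$ is $R$-orientable, Poincar\'e duality gives
\begin{equation}
H_{n+\ell}(Q;E') \cong H_n(N; \cH_\ell(E')) \cong H^0\big(N; \Hom(\cG, \cH_\ell(E))\big) \cong H_\ell(F;E) \neq 0.
\end{equation}
The last isomorphism holds because an equivariant map out of the regular representation is specified by an arbitrary value at $1$. As $Q$ has dimension $n$, we conclude that $\ell = 0$.
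\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first show that $F$ is connected. The kernel of the action of $\pi_1(N)$ on the finite set $\pi_0(F)$ determines a finite connected cover $N'$ of $N$. The inverse image $Q' \subset T^*N'$ of $Q$ is a closed exact Lagrangian, and $Q' \to N'$ again has homotopy fibre $F$. Since $\pi_1(N')$ acts trivially on $\pi_0(F)$, the components of $Q'$ correspond bijectively to those of $F$, the homotopy fibre of each being the corresponding component of $F$. By Proposition \ref{prop:acyclic}, this fibre has the $\bF_2$-homology of a point. Each component of $Q'$ thus maps to $N'$ by an isomorphism on $\bF_2$-homology, and in particular with odd degree. By Proposition \ref{prop:odd}, there is only one component. Hence $F$ and $Q$ are connected, and $p$ induces an isomorphism on $\bF_2$-cohomology.

Next, we reduce to the spin case. The Wu formula \cite[Theorem 11.14]{MS} determines the Stiefel--Whitney classes of a closed manifold from its $\bF_2$-cohomology ring and Steenrod squares, so $w(Q) = p^* w(N)$. Let $\nu$ be the normal bundle of an embedding of $N$ in Euclidean space of codimension at least $2$, and let $\sigma \co N^+ \to N$ be its sphere bundle. Since $\sigma$ is a submersion,
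\begin{equation}
Q^+ = \{ (y, \sigma^* q) \mid y \in N^+, \ q \in Q \cap T^*_{\sigma(y)} N \} \subset T^* N^+
\end{equation}
is a closed embedded exact Lagrangian, diffeomorphic to the sphere bundle of $p^* \nu$. The tangent bundles of $N^+$ and $Q^+$ are stably the pullbacks of $TN \oplus \nu$ and $TQ \oplus p^* \nu$, both of which have total Stiefel--Whitney class $1$. Moreover, $Q^+ \to N^+$ is the pullback of $p$ along the fibration $\sigma$, so its homotopy fibre is homotopy equivalent to $F$. To prove that $F$ is weakly contractible, we may therefore assume that $N$ and $Q$ are oriented and spin, and apply Proposition \ref{prop:acyclic} with $R = \bZ$.

Take a based loop in $F$, and let $\Gamma \subset \pi_1(Q)$ be the cyclic group generated by its image. Let $\hat{Q}$ be the cover of $Q$ with fundamental group $\Gamma$, and $\hat{F}$ its pullback to $F$. Our loop lifts to a closed loop in $\hat{F}$ whose image generates $H_1(\hat{Q};\bZ) = \Gamma$. But
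\begin{equation}
H_1(\hat{F};\bZ) = H_1\big(F; \bZ[\pi_1(Q)/\Gamma]\big) = 0,
\end{equation}
so $\Gamma$ is trivial. Thus $\pi_1(F) \to \pi_1(Q)$ is the trivial map, and the homotopy exact sequence shows that $\pi_1(F)$ is a quotient of $\pi_2(N)$. Being abelian, it equals $H_1(F;\bZ) = 0$. So $F$ is simply connected and acyclic, hence weakly contractible by the Hurewicz theorem. Whitehead's theorem completes the proof.
\end{proof}

\section{Rescaling the fibres} \label{sec:rescale}

Fix a primitive $h$ of $\theta|Q$. The fact that $Q$ is embedded enters through the following estimate.

\begin{lem} \label{lem:quadratic}
There is a constant $C > 0$ such that, whenever $q, q' \in Q$ lie in the same cotangent fibre,
\begin{equation}
|h(q') - h(q)| \leq C \min(1, |q' - q|^2).
\end{equation}
\end{lem}
\begin{proof}
Since $h$ is bounded, we may assume that $|q' - q|$ is small. As $Q$ is compact and embedded, the two points are then joined by a path in $Q$ of length $O(|q'-q|)$, lying over one chart of a fixed finite atlas of $N$. Write this path as $(x(t), \xi(t))$ in canonical coordinates. Its projection $x(t)$ is a closed loop, so
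\begin{equation*}
h(q') - h(q) = \int \xi \cdot dx = \int (\xi - \xi(0)) \cdot dx = O(|q'-q|^2). \qedhere
\end{equation*}
\end{proof}

Let $Z$ be a closed manifold, oriented and spin if $R = \bZ$. Let $f$ be a smooth function on $P = Z \times N$ whose partial differentials satisfy the following condition:
\begin{equation} \label{eq:slope}
|d_N f| \leq 1 \textrm{ at every point where } d_Z f = 0.
\end{equation}
Let $Q_0$ and $Q_1$ be unions of components of $Q$, and let $L_i = Z \times Q_i \subset T^*P$ be the product of the zero section of $T^*Z$ with $Q_i$. For $s > 0$, we consider the pair
\begin{equation}
\Pi_s = (s L_0, \ s L_1 + df),
\end{equation}
with primitives $sh$ and $sh + f$. An intersection point of this pair consists of a point $(z,x) \in P$ and points $q_i \in Q_i$ lying over $x$, such that
\begin{equation} \label{eq:intersection}
d_Z f(z,x) = 0 \quad \textrm{and} \quad d_N f(z,x) = s(q_0 - q_1).
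\end{equation}
Its action is
\begin{equation} \label{eq:action}
f(z,x) + s\,(h(q_1) - h(q_0)).
\end{equation}

\begin{prop} \label{prop:uniform}
Any two of the pairs $\Pi_s$ are $2C$-close.
\end{prop}
\begin{proof}
As $s$ varies, both Lagrangians move in the fibre direction, on which $\theta$ vanishes. Their velocities at an intersection point are therefore $h(q_0)$ and $h(q_1)$. Equations \eqref{eq:slope} and \eqref{eq:intersection} give $|q_0 - q_1| \leq 1/s$. By Lemma \ref{lem:quadratic}, the velocities differ by at most $C \min(1, s^{-2})$. The integral of this function over $(0,\infty)$ is $2C$, and over any compact interval it is smaller.
\end{proof}

Note that $C$ depends neither on $Z$ nor on $f$. We now describe the pairs $\Pi_s$ for large $s$. We also write $f$ for the pullback of $f$ to $Z \times Q$.

\begin{lem} \label{lem:large}
Let $s$ be sufficiently large.
\begin{enumerate}
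\item If $Q_0$ and $Q_1$ are disjoint, so are the two members of $\Pi_s$.
\item If $Q_0 = Q_1 = Q$, then $\Pi_s$ is $1$-close to a transverse pair whose Floer homology is $1$-interleaved with
\begin{equation} \label{eq:V}
V^a = H_*\big( \{ f < a \} \subset Z \times Q \, ; E \big).
\end{equation}
\end{enumerate}
\end{lem}
\begin{proof}
The first part follows from the inequality $|q_0 - q_1| \leq 1/s$. For the second, write $L = Z \times Q$ and $\epsilon = 1/s$, so that $\Pi_s$ is obtained from $(L, L + \epsilon \, df)$ by scaling by $s$. For small $\epsilon$, we have $L + \epsilon \, df = L_{g_\epsilon}$ as Lagrangians with primitives, where $g_\epsilon$ is a smooth family of functions on $L$ which vanishes at $\epsilon = 0$. Comparing velocities at $\epsilon = 0$ shows that $g_\epsilon = \epsilon f + O(\epsilon^2)$.

Choose a Morse function $g$ on $L$ with $|g - f| \leq 1/2$. For small $\epsilon$ we have $|\epsilon g - g_\epsilon| < \epsilon$, so linear interpolation shows that $(L, L_{g_\epsilon})$ is $\epsilon$-close to $(L, L_{\epsilon g})$. After scaling by $s$, we find that $\Pi_s$ is $1$-close to a transverse pair whose Floer homology is $H_*(\{g < a\};E)$, by (F1) and (F3). Inclusions of sublevel sets give the interleaving with $V$.
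\end{proof}

\section{Broken geodesics} \label{sec:geodesics}

It remains to choose $Z$ and $f$. Fix $\delta > 0$ such that $2\delta$ is less than the injectivity radius of $N$. Let $\chi \co [0,\infty) \to [0,\infty)$ be a smooth, concave, non-decreasing function which is the identity on $[0,\delta^2]$ and is constant on $[4 \delta^2, \infty)$. Then $\rho(x,y) = \chi(\dist(x,y)^2)$ is a smooth function on $N \times N$. For an integer $k \geq 2$ with $\delta \sqrt{k} > 3$, we set $Z = N^{k-1}$, and define $f = f_k$ on $Z \times N = N^k$ by
\begin{equation}
f_k(x_1, \ldots, x_k) = \Big( 1 + k \sum_{i=1}^{k} \rho(x_{i-1}, x_i) \Big)^{1/2}.
\end{equation}
Here $x_0$ is the basepoint fixed in the introduction, and $x_k$ is the coordinate on the factor $N$.

\begin{lem} \label{lem:function}
The function $f_k$ satisfies Condition \eqref{eq:slope}. It has a non-degenerate minimum at $(x_0, \ldots, x_0)$, with value $1$, and its value at every other critical point exceeds $\delta \sqrt{k}$.
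\end{lem}
\begin{proof}
At a pair of points at distance $d$, both partial differentials of $\rho$ have norm $m = 2 d \chi'(d^2)$. We have $0 \leq \chi' \leq 1$, and $u \chi'(u) \leq \chi(u)$ by concavity, so $m^2 \leq 4 \rho$.

The equation $d_Z f = 0$ says that, for $0 < i < k$, the differentials of $\rho(x_{i-1},x_i)$ and $\rho(x_i,x_{i+1})$ with respect to $x_i$ cancel. In that case, $m$ takes the same value on all $k$ pairs $(x_{i-1},x_i)$. Therefore
\begin{equation}
k^2 m^2 \leq 4 k \sum_{i=1}^k \rho(x_{i-1},x_i) \leq 4 f^2, \qquad \textrm{and} \qquad |d_N f| = \frac{km}{2f} \leq 1.
\end{equation}
At a critical point $m = 0$, so for each $i$ either $x_{i-1} = x_i$ or $\rho(x_{i-1},x_i) \geq \delta^2$. Hence either all the points equal $x_0$, or $f > \delta \sqrt{k}$. In the first case, the Hessian is the positive definite form $k \sum |v_i - v_{i-1}|^2$ in $(v_1, \ldots, v_k)$, where $v_0 = 0$.
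\end{proof}

We can now describe $\Pi_s$ for small $s$. Let $r_i$ be the number of points of $Q_i$ lying over $x_0$.

\begin{lem} \label{lem:small}
For $f = f_k$ and $s$ sufficiently small, $\Pi_s$ is $1$-close to a transverse pair which has exactly $r_0 r_1$ intersection points of action less than $2$, and none of action in $[2, \delta \sqrt{k} - 1]$.
\end{lem}
\begin{proof}
By Equations \eqref{eq:intersection} and \eqref{eq:action}, at each intersection point we have $|df| = O(s)$, and the action is $f + O(s)$. For small $s$, Lemma \ref{lem:function} shows that the action therefore either exceeds $\delta \sqrt{k} - 1$ or is close to $1$, and that in the latter case the point lies over a small neighbourhood of the minimum.

Since $x_0$ is a regular value of $p$, over a neighbourhood of $x_0$ the Lagrangian $Q_i$ is a disjoint union of $r_i$ graphs of exact $1$-forms. The intersection points near the minimum which come from sheets $du_0$ of $Q_0$ and $du_1$ of $Q_1$ are the critical points of $f + s (u_1 - u_0)(x_k)$. For small $s$ there is exactly one, and it is non-degenerate. This gives $r_0 r_1$ transverse intersection points. A generic $C^\infty$-small Hamiltonian perturbation makes the remaining intersections transverse, and preserves all these properties.
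\end{proof}

Let $W$ denote the Floer homology of the transverse pair in Lemma \ref{lem:small}. As there are no generators in the given range of actions,
\begin{equation} \label{eq:gap}
W^a \to W^b \textrm{ is an isomorphism whenever } 2 \leq a \leq b \leq \delta \sqrt{k} - 1.
\end{equation}
Set $c = 2C + 3$, which is independent of $k$ and $E$. Combining Lemma \ref{lem:small}, Proposition \ref{prop:uniform}, and Lemma \ref{lem:large}, and applying Lemma \ref{lem:close}, we conclude:
\begin{equation} \label{eq:interleaved}
\textrm{$W$ is $c$-interleaved with $0$ if $Q_0 \cap Q_1 = \emptyset$, and with $V$ if $Q_0 = Q_1 = Q$.}
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:odd}]
Let $Q_0$ and $Q_1$ be distinct components of $Q$, take $E$ to be the constant system $\bF_2$, and choose $k$ with $2 + 2c \leq \delta \sqrt{k} - 1$. The map $W^2 \to W^{2+2c}$ vanishes by \eqref{eq:interleaved}, and is an isomorphism by \eqref{eq:gap}. So $W^2 = 0$. This group is the homology of a differential on a vector space of dimension $r_0 r_1$, which must therefore be even. But $r_i$ is congruent modulo $2$ to the degree of $Q_i \to N$.
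\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
We use paths $\gamma \co [0,1] \to N$ of Sobolev class $H^1$ in the definition of $F$, which does not change its homotopy type. The open sets
\begin{equation}
F^a = \Big\{ (\gamma,q) \in F \ \Big| \ \Big(1 + \int_0^1 |\dot{\gamma}|^2 \, dt\Big)^{1/2} < a \Big\}
\end{equation}
exhaust $F$, so $H_*(F;E)$ is the direct limit of the groups $H_*(F^a;E)$.

Suppose that $a \leq \delta \sqrt{k}$. At a point $(x_1, \ldots, x_{k-1}, q)$ of $N^{k-1} \times Q$ where $f_k < a$, consecutive terms of the sequence $x_0, \ldots, x_{k-1}, x_k = p(q)$ are at distance less than $\delta$. Joining them by minimal geodesics, each traversed in time $1/k$, gives a path of energy $f_k^2 - 1$. This embeds $\{f_k < a\}$ in $F^a$, compatibly with the projections to $Q$ and with increasing $a$. The image is a deformation retract, by the argument of \cite[Theorem 16.2]{milnor}. Indeed, by the Cauchy--Schwarz inequality, a path in $F^a$ has length less than $\delta$ on each interval $[(i-1)/k, i/k]$. Replacing a growing initial portion of each such piece by a minimal geodesic is a continuous deformation which fixes $q$ and does not increase the energy. Taking $Q_0 = Q_1 = Q$ and $f = f_k$ in Equation \eqref{eq:V}, we obtain isomorphisms
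\begin{equation} \label{eq:milnor}
V^a \cong H_*(F^a;E) \quad \textrm{for } a \leq \delta \sqrt{k},
\end{equation}
which commute with the structure maps.

By Sard's theorem, we may choose $a \geq c + 2$ and $b \geq a + 2c$ which, for some $k_0$ with $b \leq \delta \sqrt{k_0}$, are regular values of $f_{k_0}$ on $N^{k_0-1} \times Q$. Set $A = F^a$ and $B = F^b$. These spaces do not depend on $E$. Each is homotopy equivalent to a compact manifold with boundary, hence to a finite CW complex.

Given any $a' \geq a$, choose $k$ with $a' + 2c \leq \delta \sqrt{k} - 1$, so that \eqref{eq:gap} and \eqref{eq:milnor} apply at all the levels which appear below. Write $\Phi \co V^{\bullet} \to W^{\bullet + c}$ and $\Psi \co W^{\bullet} \to V^{\bullet + c}$ for the interleaving maps of \eqref{eq:interleaved}.

If $u \in V^{a'}$, then $\Phi(u) \in W^{a'+c}$ is the image of a class $w \in W^{a-c}$ by \eqref{eq:gap}. The classes $\Psi(w) \in V^a$ and $u$ then have the same image $\Psi \Phi(u)$ in $V^{a'+2c}$. Since $a'$ is arbitrary, $H_*(A;E) \to H_*(F;E)$ is surjective.

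Finally, a class $u \in H_*(A;E)$ which vanishes in $H_*(F;E)$ already vanishes in $H_*(F^{a'};E)$ for some $a' \geq a$. For $k$ as above, $\Phi(u) \in W^{a+c}$ maps to zero in $W^{a'+c}$, and so is zero by \eqref{eq:gap}. Hence the image $\Psi\Phi(u)$ of $u$ in $H_*(F^{a+2c};E)$ vanishes, and so does its image in $H_*(B;E)$. The opposite inclusion of kernels holds because $B \subset F$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{abouzaid} M. Abouzaid, \emph{Nearby Lagrangians with vanishing Maslov class are homotopy equivalent}, Invent. Math. \textbf{189} (2012), 251--313.

\bibitem{AK} M. Abouzaid and T. Kragh, \emph{Simple homotopy equivalence of nearby Lagrangians}, Acta Math. \textbf{220} (2018), 207--237.

\bibitem{BC} P. Biran and O. Cornea, \emph{Bounds on the Lagrangian spectral metric in cotangent bundles}, Comment. Math. Helv. \textbf{96} (2021), 631--691.

\bibitem{damian} M. Damian, \emph{Floer homology on the universal cover, Audin's conjecture and other constraints on Lagrangian submanifolds}, Comment. Math. Helv. \textbf{87} (2012), 433--462.

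\bibitem{floer} A. Floer, \emph{Morse theory for Lagrangian intersections}, J. Differential Geom. \textbf{28} (1988), 513--547.

\bibitem{floer-witten} A. Floer, \emph{Witten's complex and infinite-dimensional Morse theory}, J. Differential Geom. \textbf{30} (1989), 207--221.

\bibitem{FOOO} K. Fukaya, Y.-G. Oh, H. Ohta, and K. Ono, \emph{Lagrangian intersection Floer theory: anomaly and obstruction}, AMS/IP Stud. Adv. Math. \textbf{46}, 2009.

\bibitem{FSS} K. Fukaya, P. Seidel, and I. Smith, \emph{Exact Lagrangian submanifolds in simply-connected cotangent bundles}, Invent. Math. \textbf{172} (2008), 1--27.

\bibitem{FSS2} K. Fukaya, P. Seidel, and I. Smith, \emph{The symplectic geometry of cotangent bundles from a categorical viewpoint}, in Homological mirror symmetry, Lecture Notes in Phys. \textbf{757}, Springer, 2009, 1--26.

\bibitem{gottlieb} D. H. Gottlieb, \emph{Poincar\'e duality and fibrations}, Proc. Amer. Math. Soc. \textbf{76} (1979), 148--150.

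\bibitem{guillermou} S. Guillermou, \emph{Sheaves and symplectic geometry of cotangent bundles}, Ast\'erisque \textbf{440} (2023).

\bibitem{HK} A. Husin and T. Kragh, \emph{Local systems and vanishing Maslov class}, arXiv:2410.01586.

\bibitem{KS} A. Kislev and E. Shelukhin, \emph{Bounds on spectral norms and barcodes}, Geom. Topol. \textbf{25} (2021), 3257--3350.

\bibitem{kragh-spectra} T. Kragh, \emph{Parametrized ring-spectra and the nearby Lagrangian conjecture}, with an appendix by M. Abouzaid, Geom. Topol. \textbf{17} (2013), 639--731.

\bibitem{kragh-serre} T. Kragh, \emph{Homotopy equivalence of nearby Lagrangians and the Serre spectral sequence}, Math. Ann. \textbf{368} (2017), 945--970.

\bibitem{milnor} J. Milnor, \emph{Morse theory}, Ann. of Math. Stud. \textbf{51}, Princeton University Press, 1963.

\bibitem{MS} J. Milnor and J. Stasheff, \emph{Characteristic classes}, Ann. of Math. Stud. \textbf{76}, Princeton University Press, 1974.

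\bibitem{nadler} D. Nadler, \emph{Microlocal branes are constructible sheaves}, Selecta Math. (N.S.) \textbf{15} (2009), 563--619.

\bibitem{openai} OpenAI, \emph{A counterexample to the nearby Lagrangian conjecture}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{seidel} P. Seidel, \emph{Fukaya categories and Picard--Lefschetz theory}, Zurich Lectures in Advanced Mathematics, European Mathematical Society, 2008.

\bibitem{usher} M. Usher, \emph{Observations on the Hofer distance between closed subsets}, Math. Res. Lett. \textbf{22} (2015), 1805--1820.

\end{thebibliography}

\end{document}
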